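# On asymptotic property C of amalgamated products and relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an amalgamated product $A*_HB$ of groups with asymptotic property C has this property if $H$ has finite asymptotic dimension, or is malnormal in $A$, or is commensurated in both factors. By the same method we show that a relatively hyperbolic group has asymptotic property C if and only if its peripheral subgroups do.

## §0 Introduction

Asymptotic property C was defined by Dranishnikov [Dr1] as a large scale version of Haver's property C. It is weaker than finiteness of the asymptotic dimension, and for spaces of bounded geometry it implies Yu's property A. The infinite direct sum of copies of $\mathbb Z$ has it [Y], so the property is not confined to finite dimensional groups.

The neighboring properties behave well under the standard constructions. Finiteness of the asymptotic dimension is preserved by amalgamated products [BD], with the estimate $\operatorname{asdim}A*_HB\le\max\{\operatorname{asdim}A,\operatorname{asdim}B,\operatorname{asdim}H+1\}$ of [Dr2]. It also passes from the peripheral subgroups to a relatively hyperbolic group [O1]. Both statements hold for finite decomposition complexity [GTY], [RR], and the second holds for exactness [Oz].

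Much less is known for asymptotic property C. Bell and Nagórko [BN] proved that it is preserved by direct products (see also [Da]), by free products, and by extensions with a finite dimensional kernel. Beckhardt and Goldfarb [BG] treated actions whose quasi-stabilizers have uniformly bounded asymptotic dimension. As far as we know, it has been open whether the property is preserved by amalgamated products, even over $\mathbb Z$, and whether it passes to relatively hyperbolic groups.

The usual argument cuts the group into $r$-separated pieces and then treats the pieces one at a time. This fails here. The number $k$ of families needed to cover a piece depends on $r$, while the $k$-th family has to be separated by a prescribed amount which may exceed $r$.

In this paper we settle the question for relatively hyperbolic groups (Theorem 3.1). For amalgamated products we prove the following.

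*Let $A$ and $B$ have asymptotic property C. Then $A*_HB$ has asymptotic property C if $\operatorname{asdim}H<\infty$, or if $H$ is malnormal in $A$, or if $H$ is commensurated in $A$ and in $B$.*

All three cases follow from one theorem on groups acting on trees (Theorem 2.1). The question for an arbitrary subgroup $H$ is **not** settled here. We show that a positive answer would imply that the property is preserved by increasing unions of groups (Proposition 2.1).

We remove from the group an infinite sequence of layers. The $j$-th layer consists of the elements whose path to the base point makes its first long step at time $j$, and the meaning of "long" is fixed only after the number of families needed for this layer is known. At any given scale, the part left after sufficiently many layers has bounded dimension, or has bounded dimension modulo a commensurated subgroup. Sorting words by a long letter goes back to the free product theorem of [BN], and cutting the Bass–Serre tree into bands of bounded depth is the technique of [BD] and [Dr2].

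## §1 Asymptotic property C

Let $r>0$. An *$r$-chain* in a metric space is a finite sequence of points in which consecutive points are at distance at most $r$. The *$r$-components* of a set $A$ are the classes of points joined by $r$-chains in $A$.

We call $A$ *$(r,D)$-small* if its $r$-components have diameter at most $D$, and *$r$-small* if this holds for some $D$. Thus $\operatorname{asdim}X\le n$ means that for every $r$ the space $X$ is a union of $n+1$ sets which are $r$-small. The asymptotic dimension of a finite union of sets is the maximum of their asymptotic dimensions [BD].

By a *sequence* $\mathbf R=(R_1,R_2,\dots)$ we mean an infinite sequence of positive numbers. We say that $\mathbf R$ *covers* $A$ if $A=A_1\cup\dots\cup A_k$ for some $k$, where $A_i$ is $R_i$-small. Some of the $A_i$ may be empty.

A space has *asymptotic property C* if every sequence covers it. The definition is usually stated for increasing sequences, which is equivalent. The property passes to subspaces and is invariant under coarse equivalence.

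All groups are countable and carry a proper left invariant metric. Any two such metrics on a group are coarsely equivalent [DSm]. In particular, the property passes to subgroups.

**Proposition 1.1.** *If disjoint subsequences of $\mathbf R$ cover the sets $A_1,\dots,A_m$ respectively, then $\mathbf R$ covers $A_1\cup\dots\cup A_m$. Hence a finite union of sets with asymptotic property C has asymptotic property C.*

This is immediate from the definition.

We call a family of sets *$s$-separated* if points of distinct members are at distance greater than $s$.

**Proposition 1.2.** *Let $K$ have asymptotic property C and let $\mathbf R$ be a sequence. There is $s$ such that $\mathbf R$ covers the union of every $s$-separated family whose members are isometric to subsets of $K$.*

*Proof.* Write $K=K_1\cup\dots\cup K_k$ with $K_i$ being $R_i$-small, and put $s=\max_{i\le k}R_i$. Transport this decomposition to each member of the family, and take the union of the $i$-th parts. An $R_i$-chain in this union stays in one member. ∎

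The next statement is the saturated union of [BD].

**Proposition 1.3.** *If $A$ is $(r,D)$-small and $A'$ is $(2r+D,D')$-small, then $A\cup A'$ is $(r,D'+2D+2r)$-small.*

*Proof.* Consider an $r$-chain in $A\cup A'$. If it lies in $A$, its diameter is at most $D$. Otherwise its successive points in $A'$ are at distance at most $2r+D$, so they form a set of diameter at most $D'$. Every other point of the chain is within $D+r$ of this set. ∎

A map $q:X\to Y$ is *bornologous* if for every $r$ there is $r'$ such that $d(x,x')\le r$ implies $d(qx,qx')\le r'$. A space has *bounded geometry* if for every $D$ its subsets of diameter at most $D$ have bounded cardinality.

We call $q:X\to Y$ *admissible* if it is bornologous and onto, $Y$ has bounded geometry, and all fibers of $q$ are isometric to one space $F$ with asymptotic property C. The identity map of a group is an example.

The proof of the following lemma is an induction over the tree of finite sequences which do not cover $F$. Such trees were used by Radul [R] to define a transfinite asymptotic dimension.

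**Lemma 1.1.** *Let $q:X\to Y$ be admissible, and let $Y\supset Y_0\supset Y_1\supset\cdots$. Suppose there is $n$ such that for every $r$ one of the sets $Y_L$ is a union of $n$ sets which are $r$-small. Then every sequence covers $q^{-1}(Y_L)$ for some $L$.*

*Proof.* Call a finite sequence $\sigma=(s_1,\dots,s_k)$ of positive numbers *good* if for every sequence $\mathbf R$ there are $L$, $D$ and a decomposition
$$q^{-1}(Y_L)=U_1\cup\dots\cup U_k\cup V$$
such that $\mathbf R$ covers $V$, and the intersection of $U_j$ with each fiber is $(s_j,D)$-small. The lemma says that the empty sequence is good.

If $F=F_1\cup\dots\cup F_k$ with $F_j$ being $s_j$-small, then $\sigma$ is good, with $V=\emptyset$. So every infinite sequence has a good initial segment. Therefore it suffices to prove:

$$\text{if }(s_1,\dots,s_k,s)\text{ is good for every }s,\text{ then }(s_1,\dots,s_k)\text{ is good.}\tag{$*$}$$

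Indeed, if the empty sequence were not good, then $(*)$ would produce an infinite sequence with no good initial segment.

Let $\mathbf R$ be given. Put $r=\max\{R_1,\dots,R_n\}$ and take $r'$ from the definition of a bornologous map. For some $L_0$ there is a partition $Y_{L_0}=E_1\sqcup\dots\sqcup E_n$ into $r'$-small sets. By bounded geometry there is $m\ge1$ such that every $r'$-component of every $E_i$ has at most $m$ points. Color $Y_{L_0}$ with the colors $1,\dots,m$ so that distinct points of one such component get distinct colors. Let $B_c$ be the set of points of color $c$.

Split $(R_i)_{i>n}$ into $m$ disjoint infinite subsequences $\mathbf R^1,\dots,\mathbf R^m$. Put $\Delta_0=0$, and treat the colors $c=1,\dots,m$ in turn. The finite sequence
$$(s_1,\dots,s_k,\ 2r+\Delta_{c-1})$$
is good. Applied to $\mathbf R^c$, this gives numbers $L_c,D_c$ and sets $U^c_1,\dots,U^c_{k+1},V^c$. Put
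$$\Delta_c=D_c+2\Delta_{c-1}+2r.$$

Let $L=\max\{L_0,\dots,L_m\}$. Replace $U^c_j$ and $V^c$ by their intersections with $q^{-1}(B_c\cap Y_L)$. The resulting sets cover $q^{-1}(Y_L)$.

For $j\le k$ put $U_j=\bigcup_cU^c_j$. A fiber meets $U_j^c$ for at most one $c$. Hence the intersection of $U_j$ with each fiber is $(s_j,\max_cD_c)$-small.

For $i\le n$ put
$$W_i=q^{-1}(E_i)\cap\bigcup_cU^c_{k+1}.$$
An $r$-chain in $W_i$ projects into one $r'$-component of $E_i$. So it lies in a union $S_1\cup\dots\cup S_m$, where $S_c$ is empty or is the intersection of $U^c_{k+1}$ with a single fiber. The set $S_c$ is $(2r+\Delta_{c-1},D_c)$-small. By Proposition 1.3 and induction on $c$, the set $S_1\cup\dots\cup S_c$ is $(r,\Delta_c)$-small.

Thus $W_i$ is $(r,\Delta_m)$-small, and in particular $R_i$-small. It follows that $\mathbf R$ covers
$$V=W_1\cup\dots\cup W_n\cup V^1\cup\dots\cup V^m.$$
This proves $(*)$. ∎

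**Layer Theorem.** *Let $q:X\to Y$ be admissible. Suppose that for every sequence $\mathbf R$ there are a number $n$ and sets $X=Z_0\supset Z_1\supset\cdots$ such that*

1. *$\mathbf R$ covers $X\setminus Z_L$ for every $L$;*
2. *for every $r$ there is $L$ such that $q(Z_L)$ is a union of $n$ sets which are $r$-small.*

*Then $X$ has asymptotic property C.*

*Proof.* Given a sequence, apply the hypothesis to its even terms. By Lemma 1.1 with $Y_L=q(Z_L)$, the odd terms cover $Z_L$ for some $L$. The even terms cover $X\setminus Z_L$. Proposition 1.1 completes the proof. ∎

In the applications we split $\mathbf R$ into disjoint infinite subsequences $\mathbf R^0,\mathbf R^1,\dots$ and arrange that $\mathbf R^j$ covers the layer $Z_j\setminus Z_{j+1}$. Condition (1) then follows from Proposition 1.1.

## §2 Asymptotic property C of amalgamated products

A subgroup $N\subset G$ is *commensurated* if $N\cap gNg^{-1}$ has finite index in $N$ for every $g\in G$. In this case $N$ and $gNg^{-1}$ are at finite Hausdorff distance, and hence so are any two left cosets of $N$. We give $G/N$ the Hausdorff metric. The group $G$ acts on it transitively by isometries.

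**Assertion 2.1.** *If $N$ is commensurated and has asymptotic property C, then the projection $q:G\to G/N$ is admissible.*

*Proof.* The fibers are isometric to $N$. A coset within distance $D$ of $N$ meets the closed $D$-ball of $G$ about $1$, which is finite. So $G/N$ has bounded geometry. Finally $d(xN,yN)=d(N,x^{-1}yN)$, and this takes finitely many values when $d(x,y)\le r$. ∎

If $G$ acts on a simplicial tree $T$ and $I\subset T$ is a segment, we denote by $G_I$ the pointwise stabilizer of $I$.

**Theorem 2.1.** *Let $G$ act on a tree $T$ so that all vertex stabilizers have asymptotic property C. Let $N\subset G$ be a commensurated subgroup which fixes a vertex. Suppose there are $\ell\ge1$ and $d$ such that, for every segment $I$ of length $\ell$, the image of $G_I$ in $G/N$ has asymptotic dimension at most $d$. Then $G$ has asymptotic property C.*

For trivial $N$ the last hypothesis is simply $\operatorname{asdim}G_I\le d$. The action need not be cocompact.

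*Proof.* Let $o$ be a vertex fixed by $N$, and regard it as the root of $T$. Write $|v|$ for the distance from $o$ to $v$, and $p(v)$ for the parent of a vertex $v\ne o$. Since $N$ lies in the stabilizer of $o$, the projection $q:G\to G/N$ is admissible. We verify the hypotheses of the Layer Theorem with $n=2d+2$.

Let $\mathbf R$ be given, and split it into $\mathbf R^0,\mathbf R^1,\dots$. We construct finite sets of vertices $\{o\}=F_0\subset F_1\subset\cdots$ and put
$$Z_j=\{x\in G\mid |xo|\ge j\ \text{ and }\ x^{-1}p^i(xo)\in F_i\ \text{ for all } i\le j\}.$$
Then $Z_0=G$, and $Z_j$ depends only on $F_0,\dots,F_j$.

*The layers.* Suppose that $F_0,\dots,F_j$ are chosen. For a vertex $v$ let
$$P_v=\{x\in Z_j\mid p^j(xo)=v\}.$$
These sets partition $Z_j$. The set
$$K_j=\{g\in G\mid gF_j\cap F_j\ne\emptyset\}$$
is a finite union of left cosets of vertex stabilizers. So it has asymptotic property C.

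If $x,y\in P_v$, then $x^{-1}y$ takes $y^{-1}v\in F_j$ to $x^{-1}v\in F_j$. Hence $x^{-1}P_v\subset K_j$, and $P_v$ is isometric to a subset of $K_j$.

Take $s$ from Proposition 1.2 for $K_j$ and $\mathbf R^j$. Let $B_s$ be the closed $s$-ball of $G$ about $1$. Define $F_{j+1}$ to be the vertex set of the convex hull of $B_sF_j$. It is finite and contains $F_j$.

We claim that the sets $P_v\setminus Z_{j+1}$ are $s$-separated. Let $x\in P_v$ and $y\in P_w$, with $v\ne w$ and $d(x,y)\le s$. We may assume that $|v|\ge|w|$. Then $v\ne o$, and $p(v)$ lies on the segment $[v,w]$. Both
$$x^{-1}v\quad\text{and}\quad x^{-1}w=(x^{-1}y)(y^{-1}w)$$
belong to $B_sF_j$. Hence $x^{-1}p(v)\in F_{j+1}$. Since $p(v)=p^{j+1}(xo)$, this means that $x\in Z_{j+1}$. The claim follows.

Thus $\mathbf R^j$ covers $Z_j\setminus Z_{j+1}$, and condition (1) holds.

*The remainder.* Let $r$ be given. The vertex $xo$ depends only on the coset $xN$, and balls in $G/N$ are finite. So there is an integer $\rho\ge1$ such that $d(xN,yN)\le r$ implies $d_T(xo,yo)\le\rho$. Put $L=2\rho+\ell$.

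For $x\in Z_L$ let $k(x)=\lfloor|xo|/\rho\rfloor$. Let $u(x)$ be the ancestor of $xo$ with $|u(x)|=(k(x)-1)\rho$. Both $k(x)$ and $u(x)$ depend only on $xN$.

We have $u(x)=p^i(xo)$ for some $i<2\rho$, and $|u(x)|>\ell$ because $|xo|\ge L$. Therefore the segment $I(x)=[u(x),p^\ell u(x)]$ is defined, and the vertices of $x^{-1}I(x)$ lie in $F_L$.

Let $K$ be the set of all $g\in G$ which take some segment of length $\ell$ with vertices in $F_L$ to another such segment. It is a finite union of left cosets of groups $G_J$, where $J$ has length $\ell$. Hence $q(K)$ is a finite union of isometric copies of the sets $q(G_J)$, and $\operatorname{asdim}q(K)\le d$. So there is $D$ such that $q(K)$ is a union of $d+1$ sets which are $(r,D)$-small.

For a vertex $u$ let
$$Q_u=\{xN\mid x\in Z_L,\ u(x)=u\}.$$
If $x,y\in Z_L$ and $u(x)=u(y)=u$, then $I(x)=I(y)$, and hence $x^{-1}y\in K$. So $Q_u$ is isometric to a subset of $q(K)$. Therefore it is a union of $d+1$ sets which are $(r,D)$-small.

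Now let $x,y\in Z_L$ be such that $k(x)\equiv k(y)\pmod2$ and $d(xN,yN)\le r$. Then $d_T(xo,yo)\le\rho$.

- If $k(x)\ne k(y)$, the numbers $|xo|$ and $|yo|$ differ by more than $\rho$, which is impossible.
- If $k(x)=k(y)$ and $u(x)\ne u(y)$, the segment $[xo,yo]$ passes through both $u(x)$ and $u(y)$. Then it has length more than $2\rho$, which is again impossible.

Hence $u(x)=u(y)$. This shows that the sets $Q_u$ with a given parity of $|u|/\rho$ are $r$-separated. Thus $q(Z_L)$ is a union of $2d+2$ sets which are $(r,D)$-small, and condition (2) holds. ∎

**Corollary 2.1.** *Let $A$ and $B$ have asymptotic property C. Then $A*_HB$ has asymptotic property C in each of the following cases.*

1. *$\operatorname{asdim}H<\infty$.*
2. *There is $d$ such that $\operatorname{asdim}(H\cap aHa^{-1})\le d$ for all $a\in A\setminus H$. This holds if $H$ is malnormal in $A$.*
3. *$H$ is commensurated in $A$ and in $B$. This holds if in each factor $H$ is normal or has finite index.*
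4. *$H$ contains a subgroup $N$, normal in $A$ and in $B$, with $\operatorname{asdim}H/N<\infty$.*

*Proof.* We apply Theorem 2.1 to the action of $G=A*_HB$ on the Bass–Serre tree.

In case (1) take $N=1$ and $\ell=1$.

In case (2) take $N=1$ and $\ell=3$. A segment of length $3$ has an interior vertex of type $A$. So its stabilizer is conjugate into $H\cap aHa^{-1}$ for some $a\in A\setminus H$.

In case (3) the commensurator of $H$ contains $A$ and $B$, so it is $G$. Take $N=H$ and $\ell=1$. Every conjugate of $H$ has finite image in $G/H$.

In case (4) take $\ell=1$. The subgroup $N$ is normal in $G$, and the Hausdorff metric is a proper left invariant metric on the group $G/N$. The image of an edge stabilizer is a subgroup isomorphic to $H/N$. ∎

**Corollary 2.2.** *Let $G$ be the fundamental group of a countable graph of groups whose vertex groups have asymptotic property C. Then $G$ has asymptotic property C if the asymptotic dimensions of the edge groups are bounded, or if the action on the Bass–Serre tree is acylindrical, or if this tree is locally finite.*

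*Proof.* In the first two cases take $N=1$. In the third case all vertex stabilizers and edge stabilizers are commensurable, and we take for $N$ a vertex stabilizer. ∎

In particular, the property is preserved by countable free products and by HNN extensions over finite dimensional subgroups.

The next statement shows what is involved in removing the restrictions on $H$.

**Proposition 2.1.** *If asymptotic property C is preserved by all amalgamated products, then it is preserved by increasing unions of groups.*

*Proof.* Let $G_1\subset G_2\subset\cdots$ have the property. By Corollary 2.2, so does the free product $M=G_1*G_2*\cdots$. The inclusions $G_n\to G_{n+1}$ define an injective endomorphism $\varphi$ of $M$. Let
$$E=\langle M,t\mid tmt^{-1}=\varphi(m),\ m\in M\rangle.$$
The subgroups $t^{-n}G_nt^n$ of $E$ increase, and their union is isomorphic to $\bigcup_nG_n$.

Amalgamate $M*\langle u\rangle$ with $M*\langle v\rangle$ along $M*uMu^{-1}\cong M*v\varphi(M)v^{-1}$. The result is isomorphic to $E*\mathbb Z$, with $t=v^{-1}u$. By assumption it has asymptotic property C, and hence so does its subgroup $\bigcup_nG_n$. ∎

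## §3 Asymptotic property C of relatively hyperbolic groups

Let $G$ be a group with a finite symmetric generating set $S$ and the word metric $d$. Assume that $G$ is hyperbolic relative to subgroups $H_1,\dots,H_m$.

The relative Cayley graph $\Gamma$ has vertex set $G$, and its edges are labeled by the disjoint union of $S$ and the sets $H_\lambda\setminus\{1\}$. We denote its metric by $\rho$, so that $\rho\le d$. In this section geodesics are taken in $\Gamma$. The *size* $\|e\|$ of an edge $e$ is the $d$-distance between its endpoints.

A *peripheral coset* $P$ is a left coset of some $H_\lambda$, together with the index $\lambda$. A *$P$-edge* is an edge with label in $H_\lambda$ and endpoints in $P$. The $\rho$-diameter of $P$ is at most $1$, so a geodesic contains at most one $P$-edge.

We use two results of Osin. Neither puts any condition on the peripheral subgroups.

**(A)** [O1] The space $(G,\rho)$ has finite asymptotic dimension.

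**(B)** [O2, Proposition 3.2] There is $\kappa\ge1$ with the following property. If a closed path in $\Gamma$ consists of a $P$-edge $e$ and at most four geodesics which contain no $P$-edges, then $\|e\|\le\kappa$.

Statement (B) is the special case of the bound on isolated components of a geodesic polygon in which there is one such component.

**Lemma 3.1.** *Let $e$ be a $P$-edge on one side of a geodesic triangle. Then $\|e\|$ is at most $3\kappa$ plus the sum of the sizes of the $P$-edges on the other two sides.*

*Proof.* The triangle contains at most three $P$-edges. Removing them leaves at most three arcs. Each arc consists of at most four geodesics, contains no $P$-edges, and has both endpoints in $P$. These endpoints are either equal or joined by a $P$-edge, so by (B) they are at $d$-distance at most $\kappa$. Now go around the triangle from one end of $e$ to the other. ∎

**Theorem 3.1.** *A finitely generated relatively hyperbolic group has asymptotic property C if and only if its peripheral subgroups do.*

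*Proof.* The property passes to subgroups. For the converse, assume that $H_1,\dots,H_m$ have it. We apply the Layer Theorem to the identity map of $(G,d)$, with $n=\operatorname{asdim}(G,\rho)+1$.

For each $x\in G$ fix a geodesic $\gamma_x$ from $x$ to $1$. Let $\ell_i(x)$ be the size of its $i$-th edge, and put $\ell_i(x)=0$ if there is no such edge.

Let $\mathbf R$ be given, and split it into $\mathbf R^0,\mathbf R^1,\dots$. We construct numbers $1\le t_1\le t_2\le\cdots$ and put
$$Z_j=\{x\in G\mid \ell_i(x)\le t_i\ \text{ for all } i\le j\}.$$

*The layers.* Suppose that $t_1,\dots,t_j$ are chosen, and let $T=t_1+\dots+t_j$. Let $K_j$ be the closed $T$-neighborhood of $H_1\cup\dots\cup H_m$ in $(G,d)$. It has asymptotic property C. Take $s$ from Proposition 1.2 for $K_j$ and $\mathbf R^j$.

For each of the finitely many $g$ with $d(1,g)\le s+2T$, fix a geodesic from $1$ to $g$. Let $c$ bound the sizes of all edges of these geodesics. Choose $t_{j+1}>c+3\kappa$, not smaller than the preceding terms.

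If $x\in Z_j\setminus Z_{j+1}$, then the $(j+1)$-st edge of $\gamma_x$ has size greater than $1$. So it is a $P$-edge for some peripheral coset $P=P(x)$. Its initial vertex $a(x)$ satisfies $d(x,a(x))\le T$. Hence each set
$$\{x\in Z_j\setminus Z_{j+1}\mid P(x)=P\}$$
is isometric to a subset of $K_j$. We show that these sets are $s$-separated.

Suppose that $x,y\in Z_j\setminus Z_{j+1}$, that $d(x,y)\le s$, and that $P(x)\ne P(y)$. Put $a=a(x)$, $b=a(y)$ and $P=P(x)$. Then $d(a,b)\le s+2T$, so $a$ and $b$ are joined by a geodesic whose edges have size at most $c$.

Consider the triangle formed by this geodesic, the part of $\gamma_x$ from $a$ to $1$, and the part of $\gamma_y$ from $b$ to $1$. The first edge $e$ of the side from $a$ to $1$ is a $P$-edge with $\|e\|>c+3\kappa$. By Lemma 3.1, the side from $b$ to $1$ contains a $P$-edge $f$. Since $P\ne P(y)$, the edge $f$ is not the first edge of this side.

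The function $\rho(1,\cdot)$ varies by at most $1$ on $P$, and it drops by $1$ along each of $e$ and $f$. So its minimum on $P$ is attained at the terminal vertices of both edges. Therefore
$$\rho(1,a)-1=\min_{z\in P}\rho(1,z)\le\rho(1,b)-2.$$
Thus $\rho(1,a)<\rho(1,b)$. Exchanging $x$ and $y$ gives the opposite inequality, a contradiction.

By Proposition 1.2, $\mathbf R^j$ covers $Z_j\setminus Z_{j+1}$. Hence condition (1) holds.

*The remainder.* Let $r$ be given. By (A), there are an integer $D$ and a decomposition $G=E_1\cup\dots\cup E_n$ such that each $E_i$ is $(r,D)$-small for the metric $\rho$. Put $L=D+2$. We show that $E_i\cap Z_L$ is $r$-small for the metric $d$.

Let $x$ and $y$ be joined in $E_i\cap Z_L$ by an $r$-chain for $d$. This is also an $r$-chain for $\rho$, so $\rho(x,y)\le D$. Let $e$ be a $P$-edge of a geodesic from $x$ to $y$.

Every point of $P$ is within $\rho$-distance $D+1$ of $x$ and of $y$. So a $P$-edge of $\gamma_x$ or of $\gamma_y$ is among the first $L$ edges of that geodesic, and has size at most $t_L$. By Lemma 3.1,
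$$\|e\|\le2t_L+3\kappa.$$
Edges labeled by $S$ have size at most $1$. Hence $d(x,y)\le D(2t_L+3\kappa)$.

This proves condition (2), and the Layer Theorem applies. ∎

**Remark.** The proof of Theorem 2.1 uses the hypothesis on the groups $G_I$ only for the remainder $Z_L$. For an arbitrary amalgamated product it still covers all the layers. It also shows that, for each $r$, some $Z_L$ is the union of two $r$-separated families whose members embed isometrically in a single space with asymptotic property C. Whether this is enough in general remains open here.
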